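# The Torsion Order of Brieskorn Modules for Non-isolated Hypersurface Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary germ of holomorphic function, we prove that the torsion of the Brieskorn module of degree $i\ge 2$ is killed by $t^{i-2}$ and by $\partial_t^{-(i-2)}$. The exponent can be lowered to $\max(0,[i-1-2\alpha])$, where $\alpha$ is the minimal exponent of the function away from a subset of codimension $i$. Both bounds are optimal in every degree and dimension. As an application, the pole order spectral sequence of any homogeneous polynomial in $n$ variables degenerates at $E_n$, and we obtain the bound conjectured by Dimca for the pole order of primitives of exact rational forms.

## Introduction

Fix a point $x$ of the zero set $X_0$ of a nonconstant holomorphic function $f$ on a connected complex manifold $X$ of dimension $n$. The *Brieskorn modules* $\mathcal H^i_{f,x}$ are the cohomology groups of the complex of germs of holomorphic forms killed by $df\wedge$. Here $t$ acts by multiplication by $f$, and $\partial_t^{-1}[d\eta]=[df\wedge\eta]$ for $i\ge2$. They map naturally to the *Gauss-Manin systems* $\mathcal G^i_{f,x}$. We denote the kernel by $\mathcal T^i_{f,x}$ and the image by $\overline{\mathcal H}{}^i_{f,x}$. For an isolated singularity, which is the case considered by Brieskorn [4], the kernel is zero by a theorem of Sebastiani [20].

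For general $f$, Barlet and Saito [2, Theorem 1, 1.4, 2.3], refining unpublished work of Hamm, proved the following.

**(BS)** *The kernel $\mathcal T^i_{f,x}$ is both the $t$-torsion and the $\partial_t^{-1}$-torsion of $\mathcal H^i_{f,x}$, and is zero for $i=1$. For some $N$ one has*
$$t^N\mathcal T^i_{f,x}=\partial_t^{-N}\mathcal T^i_{f,x}=0,\qquad V^N\mathcal G^i_{f,x}\subset\overline{\mathcal H}{}^i_{f,x}\subset V^{>0}\mathcal G^i_{f,x}.$$
*The image is $\mathbf C\{t\}$-free, of rank the $(i-1)$-th Betti number of the Milnor fiber. The module $\mathcal G^i_{f,x}$ is regular holonomic, and $\partial_t$ is bijective on it for $i\ge2$.*

We index the Kashiwara-Malgrange filtration $V$ so that $\theta-\beta$ is nilpotent on $\mathrm{Gr}_V^\beta$, where $\theta=\partial_tt$. Thus our $V^{>0}$ is the $V^{>-1}$ of [2].

The integer $N$ in (BS) comes from a resolution of singularities and a coherence argument, and depends on $f$. In this paper we determine the best uniform exponent for the torsion.

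For $y\in X_0$, let $\widetilde\alpha_{f,y}$ be the *minimal exponent*, that is, the smallest root of $b_{f,y}(-s)/(1-s)$, where $b_{f,y}$ is the Bernstein-Sato polynomial. It is a positive rational number [10], or $+\infty$ if $df(y)\neq0$. The sets
$$\Sigma_a=\{y\in X_0:\widetilde\alpha_{f,y}<a\}\qquad(a\in\mathbf Q)$$
are closed analytic, see (2.1). Define the *minimal exponent in codimension $c$* by
$$\alpha_c=\sup\{a:\ \text{the germ }(\Sigma_a,x)\text{ is empty or has codimension}>c\text{ in }X\}.$$
Then $\alpha_1\ge\dots\ge\alpha_n=\widetilde\alpha_{f,x}>0$. For instance, $\alpha_{n-1}$ depends only on a punctured neighborhood of $x$. For $2\le i\le n$ put
$$e_i=\max\bigl(0,\,[\,i-1-2\alpha_{i-1}]\bigr)\ \le\ i-2,$$
where $[\ ]$ is the integer part, and $e_i=0$ if $\alpha_{i-1}=+\infty$.

**Theorem 1.** *Let $2\le i\le n$.*

(i) *We have $t^k\partial_t^{-l}\,\mathcal T^i_{f,x}=0$ for all $k,l\ge0$ with $k+l\ge e_i$. In particular, for every $f$ and $x$,*
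$$t^{i-2}\,\mathcal T^i_{f,x}=\partial_t^{-(i-2)}\,\mathcal T^i_{f,x}=0 .$$

(ii) *For every rational number $a\le\alpha_i$, we have*
$$V^{>i-1-a}\mathcal G^i_{f,x}\subset\overline{\mathcal H}{}^i_{f,x}\subset V^{a}\mathcal G^i_{f,x}.$$

The bound in (i) cannot be improved, whatever its value.

**Theorem 2.** *Let $1\le e\le i-2$ and $i\le n$. There is a germ $f$ on $(\mathbf C^n,0)$ with $\alpha_{i-1}=\widetilde\alpha_{f,0}=(i-1-e)/2$, hence $e_i=e$, such that $t^k\partial_t^{-l}\,\mathcal T^i_{f,0}\ne0$ whenever $k+l<e$.*

**Corollary 1.** *The module $\mathcal H^i_{f,x}$ is torsion-free if $2\alpha_{i-1}>i-2$. This always holds for $i=2$. It holds for every $i$ if the singular locus is a curve whose generic transversal singularities are of type $A$, $D$ or $E$.*

The first assertion contains Sebastiani's theorem. Torsion-freeness for $n=2$ is due to Barlet [1]. Van Straten [21] proved torsion-freeness of the relative de Rham cohomology for transversal type $A_1$ along a complete intersection curve.

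Now let $f$ be a homogeneous polynomial in $n\ge2$ variables, $Z\subset\mathbf P^{n-1}$ its divisor, and $U$ the complement. Let $\widetilde\alpha_Z$ be the least of the minimal exponents of the local equations of $Z$, and put
$$r_j=\max\bigl(0,[\,j-2\widetilde\alpha_Z]\bigr)\le j-1\qquad(1\le j\le n-1).$$

**Theorem 3.** (i) *Let $q\ge1$. If $\varphi\in\Gamma(\mathbf P^{n-1},\Omega^j(qZ))$ has zero class in $H^j(U,\mathbf C)$, then $\varphi=d\psi$ for some $\psi\in\Gamma(\mathbf P^{n-1},\Omega^{j-1}((q+r_j)Z))$.*

(ii) *The pole order spectral sequence of $f$ degenerates at $E_{r_{n-1}+2}$, and hence always at $E_n$.*

(iii) *For $1\le e\le n-2$ there is a hypersurface $Z$ with one singular point and $r_{n-1}=e$, such that* (i) *for $j=n-1$ fails for all large $q$ if $r_{n-1}$ is replaced by $e-1$.*

Dimca [6] proved that the pole order of a primitive need only increase by a constant depending on $f$, and conjectured a bound depending only on $n$. We prove his conjecture, in the form recorded by Lairez [11, after Theorem 25], in (4.1). For $n=3$, assertion (ii) gives Conjecture 2.6 of Dimca and Sticlaru [8]. Degeneration at $E_2$ for weighted homogeneous isolated singularities [18], and at $E_3$ for arrangements in four variables [19], was shown by Saito. Under those special hypotheses his results can be sharper than (ii).

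For the proof we introduce a filtration $V$ on the Brieskorn module itself, and show that the torsion lies between the indices $\alpha_{i-1}$ and $i-2-\alpha_{i-1}$, see (3.3). The upper bound uses the self-duality of vanishing cycles. This idea is due to Saito [17], and was developed by Mustaţă and Popa [13] and by Jung, Kim, Saito and Yoon [9]. The last paper, which bounds the least $k$ with $f^k\in(\partial f)$ by $[n-2\widetilde\alpha_f]+1$, is the closest to ours in method. The lower bound rests on a strictness statement (1.5), which allows us to disregard the singularities in codimension $\ge i$.

## 1. Filtered de Rham complexes

**1.1. Reduction of order.** We work near $x$, and elements and cohomology of complexes are taken in the stalk at $x$. For a filtered left $\mathcal D_X$-module $(M,F)$, let $E=\mathrm{DR}(M)=\Omega_X^\bullet\otimes M$, placed in degrees $0,\dots,n$. Put
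$$E^j_q=\Omega^j_X\otimes F_qM,\qquad F_pE^j=E^j_{p+j},\qquad C_p(M)=\mathrm{Gr}^F_pE .$$
Elements of $E^j_q$ are said to have *order* $\le q$. The differential of $C_p(M)$ is $\mathcal O_X$-linear. Directly from the definitions,
$$y\in E^j_r,\quad dy\in E^{j+1}_r,\quad H^jC_{r-j}(M)=0\quad\Longrightarrow\quad y\in E^j_{r-1}+dE^{j-1}_{r-1}.\tag{1.1.1}$$
For a bounded complex $C$ of coherent $\mathcal O_X$-modules, set $\mathbf D(C)=\mathbf R\mathcal Hom_{\mathcal O_X}(C[n],\Omega_X^n)$.

**1.2. Modules of Hodge type.** Suppose that a finite abelian group acts on a mixed Hodge module. An eigenspace of this action on the underlying filtered left $\mathcal D_X$-module, with any shift of $F$, will be called *of Hodge type*. Such a module is holonomic, and $F$ is a good filtration. An example is $\mathcal O_X$, with $F_{-1}=0$ and $F_0=\mathcal O_X$. We use the following facts from [14, 2.4, 3.2, 5.1] and [16, Sections 2 and 3], where they are established in the analytic setting.

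Let $(M,F)$ be of Hodge type, and let $g$ be a holomorphic function with $g(x)=0$. Let $M_g=M[\partial_s]$ be the direct image under the graph embedding $s=g$, with $F_qM_g=\sum_kF_{q-k}M\,\partial_s^k$. It has an exhaustive filtration $V$ along $s=0$, discretely indexed by $\mathbf Q$, and $\partial_ss-\beta$ is nilpotent on $\mathrm{Gr}_V^\beta M_g$. Moreover
$$s:F_qV^\beta M_g\xrightarrow{\ \sim\ }F_qV^{\beta+1}M_g\qquad(\beta>0),\tag{1.2.1}$$
$$\partial_s:F_q\mathrm{Gr}_V^\beta M_g\xrightarrow{\ \sim\ }F_{q+1}\mathrm{Gr}_V^{\beta-1}M_g\qquad(\beta<1).\tag{1.2.2}$$
The $(\mathrm{Gr}_V^\beta M_g,F)$ are of Hodge type. The morphism
$$\mathrm{can}=\partial_s:(\mathrm{Gr}_V^1M_g,F_{\bullet-1})\to(\mathrm{Gr}_V^0M_g,F_\bullet)\tag{1.2.3}$$
comes from a morphism of mixed Hodge modules. So it is strict, and its cokernel is of Hodge type.

Finally, duality commutes with the filtered de Rham functor. If $M^*$ is the dual filtered module, suitably indexed, then $M^*$ has the same support as $M$, and
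$$C_p(M)\cong\mathbf D\bigl(C_{-p}(M^*)\bigr).\tag{1.2.4}$$

**1.3. Lemma.** *Let $C$ be a complex of coherent $\mathcal O_X$-modules in degrees $0,\dots,n$, whose terms are supported in codimension $>c$. Then $H^j\mathbf D(C)=0$ for $j\le c$. In particular, if $M$ is of Hodge type and is supported in codimension $>c$, then $H^jC_p(M)=0$ for $j\le c$ and all $p$.*

*Proof.* There is a spectral sequence in which $\mathcal Ext^l(C^{n-k},\Omega^n_X)$ contributes to $H^{k+l}\mathbf D(C)$. These terms vanish unless $k\ge0$ and $l>c$. The last assertion follows by (1.2.4). ∎

**1.4. Lemma.** *Let $(M,F)$ be of Hodge type, and assume that $F_qM$ is supported in a proper analytic subset $Y$. Then, near $x$, there is a filtered morphism $M\to Q$ to a module of Hodge type supported in $Y$, such that $F_rM\to F_rQ$ is bijective for all $r\le q$.*

*Proof.* If $x\notin Y$, take $Q=0$. Otherwise let $g$ be a function vanishing on $Y$, and let $Q$ be the cokernel of (1.2.3). It is supported in $g^{-1}(0)$. By (1.2.2) we have
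$$F_rM_g=F_rV^0M_g+\partial_sF_{r-1}M_g,\qquad V^0M_g\cap\partial_sM_g=\partial_sV^1M_g .$$
Hence $M=M_g/\partial_sM_g=V^0M_g/\partial_sV^1M_g$, and $F_rM$ is the image of $F_rV^0M_g$. This gives a $\mathcal D_X$-linear map $M\to Q$ which is surjective on each $F_r$.

A power of $s$ kills $F_qM_g$, since this is a coherent sheaf supported in $s=0$. So (1.2.1) gives $F_qV^{>0}M_g=0$, and in particular $F_{q-1}\mathrm{Gr}_V^1M_g=0$. Let $u\in F_qV^0M_g$ have zero image in $Q$. By the strictness of (1.2.3), its class in $\mathrm{Gr}^0_VM_g$ lies in $\partial_sF_{q-1}\mathrm{Gr}_V^1M_g=0$. Thus $u\in F_qV^{>0}M_g=0$. This proves that $F_qM\to F_qQ$ is injective.

The quotient $Q$ again satisfies the hypothesis of the lemma. It remains to repeat the construction for each member of a finite set of equations of $Y$. ∎

**1.5. Proposition.** *Let $(M,F)$ be of Hodge type, and assume that $F_qM$ is supported in codimension $>c$. Let $z\in\Omega^i_X\otimes F_qM$ be a cocycle of $\mathrm{DR}(M)$. Assume either that $i\le c$, or that $i=c+1$ and $z$ is exact. Then $z\in d(\Omega_X^{i-1}\otimes F_{q-1}M)$.*

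*Proof.* The hypotheses pass to the image of $z$ in $\mathrm{DR}(Q)$, where $Q$ is given by (1.4). The conclusion involves only $F_{q-1}$ and $F_q$, which are the same for $M$ and $Q$. So we may assume that $M$ is supported in codimension $>c$.

Then $H^jC_p(M)=0$ for $j\le c$ and all $p$, by (1.3). Since $F$ is exhaustive and bounded below, $H^j\mathrm{DR}(M)=0$ for $j\le c$. Thus $z=dy$ in both cases. As $i-1\le c$, we can use (1.1.1) to lower the order of $y$, without changing $dy$, as long as this order is $\ge q$. ∎

## 2. The Gauss-Manin complex

**2.1. Vanishing cycles.** Apply (1.2) to $\mathcal O_X$ and $f$, writing $t$ in place of $s$. We get $\mathcal B=\mathcal O_X[\partial_t]$, where $F_q\mathcal B$ consists of the polynomials of degree $\le q$ in $\partial_t$. Put
$$K=\mathrm{DR}(\mathcal B)_x,\qquad V^\beta K=\mathrm{DR}(V^\beta\mathcal B)_x,\qquad M^\beta=\mathrm{Gr}_V^\beta\mathcal B .$$
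By definition $\mathcal G^i_{f,x}=H^iK$. The operators $t$ and $\partial_t$ commute with $d$, and
$$d(\omega\partial_t^k)=d\omega\,\partial_t^k-df\wedge\omega\,\partial_t^{k+1},\qquad(\theta+k)(\omega\partial_t^k)=f\omega\,\partial_t^{k+1}.\tag{2.1.1}$$

We need two further known facts. The first is the self-duality of nearby and vanishing cycles [15, Theorem 1.6]; see also [9, (2.1.4)] and [13]. In our indexing it reads
$$C_p(M^\beta)\cong\begin{cases}\mathbf D\bigl(C_{-n-p}(M^0)\bigr)&(\beta=0),\\ \mathbf D\bigl(C_{-n-1-p}(M^{1-\beta})\bigr)&(0<\beta<1),\\ \mathbf D\bigl(C_{-n-1-p}(M^{1})\bigr)&(\beta=1).\end{cases}\tag{2.1.2}$$
The second is Saito's description of the minimal exponent, see [17] and [9, (6) and Corollary 1.1a]:
$$\widetilde\alpha_{f,y}=\inf\{q+\beta:\ \beta<1,\ (F_qM^\beta)_y\ne0\}.\tag{2.1.3}$$
Thus $\Sigma_a$ is the union of the supports of the $F_qM^\beta$ with $\beta<1$ and $q+\beta<a$. By (1.2.2) the finitely many nonzero ones with $0\le\beta<1$ suffice, so $\Sigma_a$ is analytic. Since $V$ is discrete, $\Sigma_a$ has codimension $>c$ at $x$ for every rational $a\le\alpha_c$.

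**2.2. Proposition.** *Let $p\ge0$.*

(i) *If $\beta>0$, then $\mathrm{Gr}^F_pV^\beta K$ is acyclic.*

(ii) *If $a\le\alpha_c$ and $p+\beta>-a$, then $H^j\mathrm{Gr}^F_pV^\beta K=0$ for $j\le c$.*

For $j=c=n$ this is essentially in [9], where Nakayama's lemma is used in the same way as below.

*Proof.* Since $F_{-1}\mathcal B=0$, the complexes $C_{-n-1-p}(M^\gamma)$ are zero. By (2.1.2), $C_p(M^\gamma)$ is acyclic for $0<\gamma\le1$, and hence for all $\gamma>0$ by (1.2.1). Now $t$ acts on $\mathrm{Gr}^F\mathcal B$ as $f$. So for $\beta>0$, (1.2.1) gives an exact sequence
$$0\to\mathrm{Gr}^F_pV^\beta K\xrightarrow{\ f\ }\mathrm{Gr}^F_pV^\beta K\to\mathrm{Gr}^F_p(V^\beta K/V^{\beta+1}K)\to0,$$
whose last term is acyclic. Thus $f$ is surjective on the finite $\mathcal O_{X,x}$-modules $H^j\mathrm{Gr}^F_pV^\beta K$. They vanish by Nakayama's lemma, which proves (i).

For (ii), it is now enough to show that $H^jC_p(M^\gamma)=0$ for $j\le c$, when $\gamma\le0$ and $p+\gamma>-a$. By (1.2.2) and (2.1.2),
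$$C_p(M^\gamma)\cong\mathbf D\bigl(C_{p'}(M^{\gamma'})\bigr)\quad\text{with}\quad0\le\gamma'<1,\quad p'+\gamma'=-n-p-\gamma .$$
The terms of $C_{p'}(M^{\gamma'})$ are $\Omega^l_X\otimes\mathrm{Gr}^F_{p'+l}M^{\gamma'}$ with $l\le n$, and $p'+l+\gamma'\le-p-\gamma<a$. By (2.1.3) they are supported in $\Sigma_a$, so (1.3) applies. ∎

**2.3. Lemma.** *If $z\in V^\beta K$ is exact in $K$, then $z\in dV^\beta K+V^\gamma K$ for every $\gamma>\beta$.*

*Proof.* Write $z=dy$ with $y\in V^{\beta'}K$ and $\beta'\le\beta$. The complex $V^{\beta'}K/V^\gamma K$ is a finite direct sum of generalized eigenspaces of $\theta$. The subcomplex $V^\beta K/V^\gamma K$ is the sum of those with eigenvalues $\ge\beta$, and so is a direct factor. Project $y$ to it. ∎

## 3. Torsion of Brieskorn modules

In this section $2\le i\le n$. We write $H,G,T,\overline H$ for $\mathcal H^i_{f,x},\mathcal G^i_{f,x},\mathcal T^i_{f,x},\overline{\mathcal H}{}^i_{f,x}$.

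**3.1. Cocycles of higher order.** For $q\ge0$ consider the subcomplex $A_q\subset K$ given by
$$A_q^j=\{z\in K^j_q:dz\in K_q^{j+1}\}=\Bigl\{\sum_{k\le q}\omega_k\partial_t^k:\ df\wedge\omega_q=0\Bigr\}.$$
This is Deligne's décalage of $F$; compare [7, Section 4]. We have $H^iA_0=H$. Taking the constant term gives exact sequences
$$0\to A_q\xrightarrow{\ \partial_t\ }A_{q+1}\to(\Omega_{X,x}^\bullet,d)\to0 .$$
Since $i\ge2$, the Poincaré lemma shows that $\partial_t^q:H\to H^iA_q$ is bijective. So a cocycle $z\in K^i_q$ has a class $\mathrm{cl}_q(z)\in H$, whose image in $G$ is $\partial_t^{-q}[z]$. Consequently
$$\mathrm{cl}_q(z)=0\iff z\in dK_q^{i-1},\qquad\mathrm{cl}_q(z)\in T\iff z\in dK^{i-1}.\tag{3.1.1}$$
We also have
$$\mathrm{cl}_{q+1}(\partial_tz)=\mathrm{cl}_q(z),\quad\mathrm{cl}_{q+1}(z)=\partial_t^{-1}\mathrm{cl}_q(z),\quad\mathrm{cl}_{q+1}((\theta+q)z)=t\,\mathrm{cl}_q(z).\tag{3.1.2}$$
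Indeed, $\partial_t$, the inclusion and $\theta+q$ are morphisms of complexes $A_q\to A_{q+1}$. We may therefore assume $z=\omega\partial_t^q$, with $\omega$ a cocycle of $A_0$. The first formula is then clear, and the third follows from (2.1.1). For the second, write $\omega=d\eta$ and use $z-d(\eta\partial_t^q)=df\wedge\eta\,\partial_t^{q+1}$.

**3.2. The filtration $V$ on $H$.** For $\gamma\in\mathbf Q$, define
$$V^\gamma H=\bigcup_{q\ge0}\{\mathrm{cl}_q(z):\ z\in V^{\gamma-q}K^i_q,\ dz=0\}.$$
The union is increasing by the first formula of (3.1.2). Since $\theta$ preserves each $V^\beta K$, the other two formulas give
$$t\,V^\gamma H\subset V^{\gamma+1}H,\qquad\partial_t^{-1}V^\gamma H\subset V^{\gamma+1}H.\tag{3.2.1}$$

**3.3. Theorem.** *Let $a\le\alpha_{i-1}$ be a rational number.*

(i) *We have $T\subset V^aH$. If moreover $a\le\alpha_i$, then $H=V^aH$.*

(ii) *We have $T\cap V^\gamma H=0$ for $\gamma>i-2-a$.*

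*Proof.* (i) Represent the given class as $\mathrm{cl}_q(z)$ with $q\ge a$. Suppose that $z\in V^\beta K^i_q$ with $\beta<a-q$, and let $\bar z$ be its image in $\mathrm{DR}(M^\beta)$. Since $\beta<0$, (2.1.3) shows that $F_qM^\beta$ is supported in $\Sigma_a$.

If the class lies in $T$, then $\bar z$ is exact by (3.1.1) and (2.3), and (1.5) applies with $c=i-1$. If $a\le\alpha_i$, then (1.5) applies with $c=i$. In either case there is $y\in V^\beta K^{i-1}_{q-1}$ with $z-dy\in V^{>\beta}K^i_q$. Replacing $z$ by $z-dy$ does not change $\mathrm{cl}_q(z)$. After finitely many steps we reach $z\in V^{a-q}K^i_q$.

(ii) Represent the class as $\mathrm{cl}_q(z)$, where $q\ge i-1$, $\beta=\gamma-q$, and $z\in V^\beta K^i_q$ is exact in $K$. By (BS), choose a positive integer $N\ge\beta$ with $\partial_t^{-N}T=0$. Lemma (2.3) gives
$$z=dy+w,\qquad y\in V^\beta K^{i-1},\quad w\in V^{N+1}K^i.$$
Here $w$ is a cocycle. By (2.2)(i) and (1.1.1), applied in $V^{N+1}K$, we may assume that $w$ has order $\le i-1$. Then $dy$ has order $\le q$.

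Suppose that $y$ has order $r>q$, and put $p=r-i+1$. Then $p\ge0$ and
$$p+\beta\ge q-i+2+\beta=\gamma-i+2>-a.$$
By (2.2)(ii) with $c=i-1$ and by (1.1.1), we can lower the order of $y$ within $V^\beta K$ without changing $dy$. So we may assume $y\in K_q^{i-1}$, and then $\mathrm{cl}_q(z)=\mathrm{cl}_q(w)$.

Finally, $\partial_t^Nw$ is a cocycle in $V^1K^i_{i-1+N}$. Using (2.2)(i) and (1.1.1) once more, write
$$\partial_t^Nw=w'+dy',\qquad w'\in K^i_{i-1},\quad y'\in K^{i-1}_{i-2+N}.$$
Since $w$ is exact, so is $w'$, and therefore $\mathrm{cl}_q(w')\in T$. By (3.1.1) and (3.1.2),
$$\mathrm{cl}_q(z)=\mathrm{cl}_{q+N}(\partial_t^Nw)=\mathrm{cl}_{q+N}(w')=\partial_t^{-N}\mathrm{cl}_q(w')=0.\qquad∎$$

**3.4. Proof of Theorem 1.** (i) Take $a=\alpha_{i-1}$ if this is finite, and $a=i$ otherwise. Then $a+e_i>i-2-a$. For $k+l\ge e_i$, (3.2.1) and (3.3) give
$$t^k\partial_t^{-l}T\subset T\cap V^{a+k+l}H=0 .$$

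(ii) Let $U^\beta\subset G$ be the image of $H^iV^\beta K$. We first check the standard fact that $U^\beta=V^\beta G$. The $U^\beta$ form an exhaustive discrete filtration by $\mathbf C\{t\}$-modules, and $\theta-\beta$ is nilpotent on $\mathrm{Gr}_U^\beta$. We have $\partial_tU^\beta\subset U^{\beta-1}$ and $tU^\beta\subset U^{\beta+1}$, the last being an equality for $\beta>0$. By (2.2)(i), every class in $U^1$ has a representative of order $\le i-1$. Hence $U^1\subset\partial_t^{i-1}\overline H\subset V^{1-i}G$, and $U^1$ is finite over $\mathbf C\{t\}$. The same is then true of every $U^\beta$, because the $H^i\mathrm{DR}(M^\beta)$ are finite dimensional by holonomicity. These properties characterize the filtration $V$.

Since $\partial_t$ is bijective on $G$, we have $\partial_t^qV^\gamma G=V^{\gamma-q}G$. So $V^aH$ maps into $V^aG$, and the second inclusion follows from (3.3)(i).

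For the first inclusion, let $u\in V^\gamma G$ with $\gamma>i-1-a$, and put $q=i-1$. Represent $\partial_t^qu$ by a cocycle $z\in V^{\gamma-q}K^i$. Since $\gamma-q>-a$, (2.2)(ii) with $c=i$ gives $H^i\mathrm{Gr}^F_pV^{\gamma-q}K=0$ for all $p\ge0$. By (1.1.1) we may take $z$ of order $\le q$. Then $u$ is the image of $\mathrm{cl}_q(z)$. ∎

**3.5. Proof of Corollary 1.** The inequality $2\alpha_{i-1}>i-2$ means that $e_i=0$. It holds for $i=2$, since $\alpha_1>0$.

Suppose that the singular locus is a curve. Then $\alpha_{i-1}=+\infty$ for $i<n$. At a general point of a branch, $f$ is a $\mu$-constant family of simple singularities in $n-1$ variables, hence a trivial family. Its minimal exponent there is $(n-2)/2+1/h$, where $h$ is the Coxeter number. Thus $2\alpha_{n-1}>n-2$. ∎

**3.6. Corollary.** *For every $q\ge0$ we have $K^i_q\cap dK^{i-1}\subset dK^{i-1}_{q+e_i}$.*

*Proof.* If $z\in K_q^i$ is exact, then $\mathrm{cl}_{q+e_i}(z)=\partial_t^{-e_i}\mathrm{cl}_q(z)=0$ by Theorem 1. Now use (3.1.1). ∎

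## 4. Pole order of primitives

In this section $f$ is a homogeneous polynomial of degree $\delta$, and $x=0$. The minimal exponent is unchanged by smooth pull-back and by multiplication by a unit. So $\widetilde\alpha_{f,y}\ge\widetilde\alpha_Z$ for $y\ne0$. Since the origin has codimension $n$, we get
$$e_{j+1}\le r_j\qquad(1\le j\le n-1).\tag{4.0.1}$$

**4.1. Proof of Theorem 3 (ii), and Dimca's conjecture.** Let $\Omega^\bullet$ be the complex of polynomial forms on $\mathbf C^n$. Grade $\Omega^\bullet[\partial_t,\partial_t^{-1}]$ by $\deg x_l=\deg dx_l=1$ and $\deg\partial_t=-\delta$. The differential (2.1.1) preserves degrees. The *pole order spectral sequence* is the one associated with the filtration $F$ of (1.1) on this complex, see [7], [18]. Its $E_1$-term is the cohomology of the Koszul complex $(\Omega^\bullet,df\wedge)$.

Taking homogeneous components, we see that (3.6) holds for $\Omega^\bullet[\partial_t]$. Multiplying by a large power of $\partial_t$, we get it for $\Omega^\bullet[\partial_t,\partial_t^{-1}]$. So in total degree $i\ge2$,
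$$F_p\cap\mathrm{Im}\,d\subset d(F_{p+e_i+1})\quad\text{for all }p.$$
Hence the differentials $d_r$ with target in total degree $i$ vanish for $r\ge e_i+2$. Those with target in degree $1$ vanish too, since $E_1$ is zero in total degree $0$. Assertion (ii) now follows from (4.0.1). ∎

The degree zero part of $\Omega^\bullet[\partial_t]$ is identified with $P^\bullet=\bigoplus_k\Omega^\bullet_{k\delta}$, with differential $D_f=d-df\wedge$. Put $P_{\le q}^\bullet=\bigoplus_{k\le q}\Omega^\bullet_{k\delta}$. Dimca's theorem, as stated in [11, Theorem 23], provides an integer $C$, depending on $f$, with
$$P^n_{\le q}\cap D_fP^{n-1}\subset D_fP^{n-1}_{\le q+C-2}\quad\text{for all }q\ge0.$$
The conjecture is that one can take for $C$ the number of variables. By (3.6) one can take $C=e_n+2\le n$, which proves it.

**4.2. Proof of Theorem 3 (i).** Let $\xi=\delta^{-1}\sum x_l\partial/\partial x_l$, so that $\xi f=f$. Sections of $\Omega^j(qZ)$ are the forms $\varphi=\sigma/f^q$, where $\sigma\in\Omega^j$ has degree $q\delta$ and $\iota_\xi\sigma=0$. Put $\omega=d\sigma$. Cartan's formula and $d\varphi=0$ give
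$$\iota_\xi\omega=q\sigma,\qquad f\omega=q\,df\wedge\sigma.\tag{4.2.1}$$
In particular $df\wedge\omega=0$, so $\omega$ defines a class in $\mathcal H^{j+1}_{f,0}$.

We show that this class is torsion. By Grothendieck's algebraic de Rham theorem, $\varphi=d(\tau/f^{q+k})$ for some polynomial form $\tau$ and some $k\ge0$. This means that
$$f^k\sigma=d\tau-(q+k)\eta,\qquad\eta=f^{-1}df\wedge\tau .$$
So $\eta$ is a polynomial form with $df\wedge\eta=0$. By (4.2.1) we have $d(f^k\sigma)=q^{-1}(q+k)f^k\omega$. Hence $f^k\omega=-q\,d\eta$, that is, $t^k[\omega]=0$.

Put $r=r_j$. By Theorem 1 and (4.0.1), we have $f^r\omega=d\eta'$ with $df\wedge\eta'=0$. We may take $\eta'$ homogeneous of degree $(q+r)\delta$. Let $\tau'=\iota_\xi\eta'$. Then
$$df\wedge\tau'=f\eta',\qquad d\tau'=(q+r)\eta'-\iota_\xi d\eta'=(q+r)\eta'-qf^r\sigma .$$
It follows that $d(\tau'/f^{q+r})=-q\varphi$. Since $\iota_\xi\tau'=0$, the form $\psi=-\tau'/(qf^{q+r})$ is a section of $\Omega^{j-1}((q+r)Z)$. ∎

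**4.3. Remarks.** (i) There is a local version for any nonzero germ $g$ on $(\mathbf C^m,0)$ with $g(0)=0$. Let $\sigma$ be a holomorphic $j$-form, with $j,q\ge1$. If $\sigma/g^q$ is exact in $\Omega^\bullet_{\mathbf C^m,0}[g^{-1}]$, then it has a primitive with denominator $g^{q+j-1}$. Indeed, the argument of (4.2) applies to $f=sg$, $\xi=s\,\partial/\partial s$ and the numerator $s^q\sigma$, with $r=j-1$ and the grading by the degree in $s,ds$.

(ii) By [5], every class in $H^j(U,\mathbf C)$ has a representative with pole order $\le j+1$. By Theorem 3, all relations among these representatives come from forms with pole order $\le2j$. So for $\delta\ge2$ the Betti numbers of $U$ are determined by the ranks of explicit matrices of size $\delta^{O(n)}$, whatever the singularities of $Z$.

## 5. Optimality

**5.1. An isolated singularity.** Let $1\le e\le m-1$. Put $\nu=e+1$, $b=2\nu+1$, $w=(x_1\cdots x_\nu)^2$, and
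$$g=w+x_1^b+\dots+x_\nu^b+x_{\nu+1}^2+\dots+x_m^2 .$$
Polynomials of this kind go back to Malgrange [12] and to Briançon and Skoda [3]. The germ $g$ has an isolated singularity at $0$, and by [9, (7)–(10)],
$$\widetilde\alpha_{g,0}=\tfrac12+\tfrac{m-\nu}2=\tfrac{m-e}2,\qquad g^e\notin(\partial g).\tag{5.1.1}$$

The second assertion can also be checked directly. We may assume $m=\nu$. Then $g\equiv w/b$ modulo $(\partial g)$. Define a linear form $\ell$ on $\mathbf C\{x\}$ by
$$\ell(w^{e-|u|}x^{bu})=(-2/b)^{|u|}\qquad(u\in\mathbf N^\nu,\ |u|\le e),$$
and by $\ell=0$ on all other monomials. If a listed monomial is divisible by $x_l^{b-1}$, then $u_l\ge1$. If it is divisible by $w/x_l$, then $|u|<e$. So for any monomial $\mu$, the monomials $\mu w/x_l$ and $\mu x_l^{b-1}$ are either both unlisted, or both listed with $|u|$ larger by one for the second. Hence $\ell$ kills $\mu\,\partial g/\partial x_l=\mu(2w/x_l+bx_l^{b-1})$, whereas $\ell(w^e)=1$.

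**5.2. The resolvent of $\theta$.** Let $g$ be any germ on $(\mathbf C^m,0)$, $m\ge2$, with an isolated singularity and with $g^e\notin(\partial g)$. Its Brieskorn lattice is
$$L=\mathcal H^m_{g,0}=\Omega^m_{\mathbf C^m,0}/dg\wedge d\Omega_{\mathbf C^m,0}^{m-2}\subset\mathcal G^m_{g,0}.$$
Choose an integer $N$ with $V^N\subset L\subset V^{>0}$ in $\mathcal G^m_{g,0}$. Put $W=V^{>0}/V^N$ and $\overline L=L/V^N$. Then $\theta$ acts on the finite dimensional space $W$. For holomorphic forms $A,B$ of degrees $m$ and $m-1$, (2.1.1) gives
$$gA=dg\wedge B\quad\Longrightarrow\quad[dB]=\theta[A].\tag{5.2.1}$$
Let $v\in\overline L$ be the class of $g^{e-1}dx$, where $dx=dx_1\wedge\dots\wedge dx_m$. We claim that
$$(c-\theta)^{-1}v\notin\overline L\quad\text{for all large integers }c.\tag{5.2.2}$$
Otherwise the rational function $(c-\theta)^{-1}v=\sum_{k\ge0}c^{-k-1}\theta^kv$ of $c$ would vanish identically in $W/\overline L$. This would give $\theta v\in\overline L$, hence $[g^edx]\in\partial_t^{-1}L$, and so $g^e\in(\partial g)$, a contradiction.

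**5.3. Proof of Theorem 2.** Adding variables on which $f$ does not depend changes neither the Brieskorn modules [2, Lemma 3.2] nor the minimal exponents in question. So assume $n=i=m+1$. Take $g$ as in (5.1), and put
$$f=\exp(s)\,g(x).$$
The singular locus is the $s$-axis, which has codimension $i-1$. The minimal exponent along it is $(i-1-e)/2$. The Milnor fiber of $f$ is homotopy equivalent to that of $g$, whose $m$-th Betti number is zero. Hence $\mathcal H^i_{f,0}=\mathcal T^i_{f,0}$ by (BS).

For a positive integer $q$, let $\omega=\exp(qs)\,ds\wedge dx$. The form $f^k\omega$ has the primitive $(q+k)^{-1}\exp((q+k)s)g^kdx$. So
$$\partial_t^{-1}[f^k\omega]=(q+k)^{-1}[f^{k+1}\omega].$$
Thus $t^k\partial_t^{-l}[\omega]$ is a nonzero multiple of $t^{k+l}[\omega]$. It suffices to show that $t^{e-1}[\omega]\neq0$ for large $q$.

Suppose that $f^{e-1}\omega=d\eta$ with $df\wedge\eta=0$. Write $\eta=A+ds\wedge B$, where $A$ and $B$ do not involve $ds$. With $c=q+e-1$, the two equations become
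$$\partial A/\partial s-d_xB=\exp(cs)\,g^{e-1}dx,\qquad gA=dg\wedge B .$$
Let $u\in\overline L[[s]]$ be the class of the Taylor series of $A$ in $s$. By (5.2.1) it satisfies $du/ds-\theta u=\exp(cs)v$. For large $c$ it follows that
$$u=\exp(cs)(c-\theta)^{-1}v+\exp(s\theta)u_0\quad\text{for some }u_0\in W.$$
Apply $\chi(d/ds)$, where $\chi$ is the characteristic polynomial of $\theta$ on $W$, and set $s=0$. We get $\chi(c)(c-\theta)^{-1}v\in\overline L$, which contradicts (5.2.2). ∎

**5.4. Proof of Theorem 3 (iii).** Let $m=n-1$. Add to the polynomial of (5.1) a general homogeneous polynomial of large degree, and call the result $g$ again. By finite determinacy, (5.1.1) still holds. By Bertini's theorem, the closure $Z\subset\mathbf P^m$ of $g^{-1}(0)$ is smooth away from the origin of $\mathbf C^m$. Thus $r_{n-1}=e$.

Choose $q_0$ such that $\Gamma(\mathbf P^m,\Omega^m(q_0Z))$ maps onto $H^m(U,\mathbf C)$. For large $q$, the form $dx/g^q$ is a section of $\Omega^m(qZ)$. Subtracting a section of $\Omega^m(q_0Z)$ with the same class, we get an exact form
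$$\varphi=(1-g^{q-q_0}h)\,dx/g^q,$$
where $h$ is a polynomial depending on $q$.

Suppose that $\varphi=d(B/g^c)$, where $c=q+e-1$ and $B$ is holomorphic at $0$. Then
$$g^{e-1}(1-g^{q-q_0}h)\,dx=dB-cA,\qquad A=g^{-1}dg\wedge B,$$
so $A$ is holomorphic at $0$. If $q-q_0\ge N$, the left-hand side has class $v$ in $W$. By (5.2.1) we obtain $v=(\theta-c)[A]$ with $[A]\in\overline L$. For large $q$ this contradicts (5.2.2). ∎
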